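\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\sP}{\mathsf P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Birational transformations on rational homogeneous varieties}
\author{Claude}
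\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complex rational homogeneous variety $G/P$ can be transformed into a projective space by blow-ups along smooth centers followed by blow-downs along smooth centers, none of which touches the big cell. Ding proved this for irreducible compact Hermitian symmetric spaces. For adjoint varieties we factor in this way the birational map of Landsberg and Manivel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational homogeneous variety $X=G/P$ of dimension $n$ contains a big cell $W\cong\CC^n$, the open orbit of a Borel subgroup. By weak factorization \cite{AKMW}, $X$ and $\PP^n$ are therefore joined by a chain of smooth blow-ups and blow-downs. We ask whether all the blow-ups can be performed first. This is predicted by the strong factorization conjecture, which is proved for threefolds in the recent preprint \cite{TZ} and, to our knowledge, is open in higher dimensions.

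Landsberg and Manivel \cite{LM} wrote down birational maps from $\PP^n$ to two families of homogeneous varieties, the Hermitian symmetric spaces and the adjoint varieties. In both cases the map extends the exponential chart of $W$. Ding factored the first of them.

\begin{theorem}[\cite{Ding}]\label{ding}
Let $X$ be an irreducible compact Hermitian symmetric space of rank $r\ge2$. The Landsberg--Manivel map is a composition of $r-1$ blow-ups and $r-1$ blow-downs along smooth centers. The centers over $\PP^n$ are strict transforms of the variety of minimal rational tangents and of its secant varieties. The centers over $X$ are strict transforms of closures of Bia{\l}ynicki-Birula cells.
\end{theorem}

Blow-ups along such cells appear for Grassmannians in work of Fang \cite{Fang}. Fang--Wu \cite{FW} and Fang--Massarenti--Wu \cite{FMW} have resolved the maps to ordinary, Lagrangian and maximal orthogonal Grassmannians over $\mathbb Z$. These varieties are again Hermitian symmetric. Our result has no hypothesis on $G$ or $P$.

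\begin{mainthm}
Let $X$ be any rational homogeneous variety of dimension $n$, with big cell $W$. There are an isomorphism $\varphi:\CC^n\to W$, a smooth projective variety $\widetilde X$ and a commutative diagram
\[
\begin{tikzcd}
&\widetilde X\arrow{dl}[swap]{\tau}\arrow{dr}{\mu}&\\
\PP^n\arrow[dashed]{rr}{\varphi}&&X
\end{tikzcd}
\]
in which $\tau$ and $\mu$ are compositions of blow-ups along smooth centers. The centers of $\tau$ lie over the hyperplane at infinity, and those of $\mu$ lie over $X\setminus W$.

Moreover, $\varphi$ can be taken to be the exponential chart if $X$ is an irreducible Hermitian symmetric space or an adjoint variety, and the usual matrix chart if $X$ is a variety of partial flags in a vector space.
\end{mainthm}

\begin{corollary}\label{two}
Any two rational homogeneous varieties of the same dimension become isomorphic after successive blow-ups of each along smooth centers.
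\end{corollary}

For the remaining $X$ our chart $\varphi$ depends on general choices. We do not prove that the exponential chart always works, and we do not bound the total number of blow-ups.

The first step of the proof, however, is explicit and equivariant. Take $G$ semisimple of adjoint type. Fix a simple factor acting nontrivially on $X$, and a one-parameter subgroup $\lambda$ of this factor which is either
\begin{itemize}
\item[(I)] a minuscule coweight, or
\item[(II)] the coroot of the highest root, the factor having rank at least two.
\end{itemize}
Such a $\lambda$ always exists; case (II) is needed for $G_2$, $F_4$ and $E_8$. Group the fixed components of $\lambda$ into sets $F_0,\dots,F_r$ according to their weight on an ample line bundle, and put
\[
X_i^+=\{x:\lim_{t\to0}\lambda(t)x\in F_i\},\qquad
X_i^-=\{x:\lim_{t\to\infty}\lambda(t)x\in F_i\}.
\]
We number them monotonically, so that $X_0^+$ is open. Let $N$ be the weight one part of the normal bundle of $F_0$. In case (I), $X_0^+$ is the total space of $N$, and we put $M_0=\PP(N\oplus\cO)$. In case (II), $X_0^+$ is compactified by a bundle over $F_0$ with fiber $\PP(1,\dots,1,2)$, and $M_0$ is the blow-up of this bundle along its singular section. The points at infinity of either bundle are the $\lambda$-orbits in $X_0^+\setminus F_0$. Let $\cC_i\subset M_0$ be the strict transform of the closure of the set of orbits going from $F_0$ to $F_i$.

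\begin{theorem}\label{step}
There is a smooth projective variety $Y$ with morphisms to $X$ and $M_0$ which are isomorphisms over $X_0^+$ and are equivariant for the centralizer $L$ of $\lambda$. Both are compositions of blow-ups along smooth centers, as follows; components of codimension one are skipped.
\begin{enumerate}
\item Over $X$, blow up the strict transforms of $\overline{X_r^+},\dots,\overline{X_1^+}$ in this order. For the components at whose fixed points $-2$ is a tangent weight, follow the blow-up by that of a hyperplane subbundle of the exceptional divisor.
\item Over $M_0$, do the same with $\cC_1,\dots,\cC_r$ and the weight $+2$. This sequence is simple, in the sense of Definition \ref{simple}, for the boundary $M_0\setminus X_0^+$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}
Let $X$ be irreducible Hermitian symmetric and let $\lambda$ act on $W$ by dilations. Then $F_0$ is a point, $M_0=\PP^n$, and $\cC_i$ is the variety of tangent directions of rank at most $i$. Since $X_1^+$ and $\cC_r$ are divisors, we recover Theorem \ref{ding}.
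\end{example}

Case (I) of Theorem \ref{step} is close to known results. It is related to \cite{FW} for Grassmannians, and Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite[Theorem 1.2]{ORSW} factor the map between the extremal quotients of an equalized action on a convex variety. The actions in case (II) are not equalized.

Since $F_0$ is homogeneous of smaller dimension, Theorem \ref{step} suggests an induction. The difficulty is that strong factorizations cannot simply be composed: we must straighten the bundle $M_0\to F_0$ while carrying along the blow-ups $Y\to M_0$. Our main idea has two parts. Simple sequences can be carried through any blow-up of the intersection of two boundary divisors (Proposition \ref{commute}). And $M_0$ can be straightened by blow-ups which are locally of this kind, once $N$ has a flag in general position even along the boundary (Lemma \ref{flag}).

Section \ref{prelim} contains the general facts on blow-ups. Theorem \ref{step} is proved in Section \ref{centers}, and the first part of the Main Theorem in Section \ref{main}. Section \ref{charts} treats the explicit charts.

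\subsection*{Notations}
We work over $\CC$, and $\PP(E)$ is the bundle of lines in $E$. An \emph{iterated blow-up} is a finite composition of blow-ups along smooth, possibly disconnected, centers. A \emph{pair} $(M,\partial)$ is a smooth variety with a reduced simple normal crossing divisor. Its \emph{strata} are the intersections of components of $\partial$, including $M$ itself. The boundary of a blow-up of $M$ is the reduced preimage of $\partial$. An isomorphism from $\CC^n$ onto an open subset $W$ of a smooth projective variety is a \emph{factorizable chart} if it fits into a diagram as in the Main Theorem.

\section{Preliminaries on blow-ups}\label{prelim}

\subsection{Simple sequences}

\begin{definition}\label{simple}
A smooth subvariety $Z$ of a pair $(M,\partial)$ is \emph{simple} if near each of its points there are distinct local coordinates $t_1,\dots,t_s,z_1,\dots,z_c$ with
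\[
\partial=\{t_1\cdots t_s=0\},\qquad Z=\{t_1=z_1=\dots=z_c=0\}.
\]
A \emph{simple sequence} is an iterated blow-up with simple centers.
\end{definition}

Equivalently, each connected component of $Z$ lies in one component of $\partial$ and is transversal to the strata cut out by the others. Under a simple sequence the pull-back of $\partial$ stays reduced, with simple normal crossings.

\begin{lemma}\label{chain}
Suppose that $z=(z_1,\dots,z_c)$, together with the local equations of the components of $\partial$, is part of a coordinate system. Let $w_1,\dots,w_l$ be local equations of components of $\partial$, repetitions being allowed. Put $I_i=(z,w_1\cdots w_i)$ and $I_0=\cO$. Then the blow-up of $I_1\cdots I_l$ is a simple sequence. Its $i$-th center has ideal $I_iI_{i-1}^{-1}$, and is locally the intersection of the strict transform of $\{z=0\}$ with one boundary component.
\end{lemma}

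\begin{proof}
Blow up $I_1$. Where some $z_j$ generates $I_1$, it generates every $I_i$. In the remaining chart $z=w_1z'$, the boundary has the same equations as before, and $I_i=w_1\cdot(z',w_2\cdots w_i)$. Use induction on $l$.
\end{proof}

\subsection{Carrying a simple sequence through other blow-ups}

\begin{definition}\label{adapted}
An iterated blow-up $R\to M$ is \emph{adapted} to a simple sequence $Y\to M$ if $M$ is covered by open sets, each carrying a divisor $\Gamma$ (possibly zero), over which the following hold.
\begin{itemize}
\item[(i)] $\partial+\Gamma$ is reduced with simple normal crossings, and $Y\to M$ is also simple for $\partial+\Gamma$.
\item[(ii)] Every center of $R\to M$ lies over $\partial$, and is locally the intersection of two components of the preimage of $\partial+\Gamma$.
\end{itemize}
\end{definition}

The combinatorics behind the next proof is the staircase triangulation of a product of two simplices.

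\begin{proposition}\label{commute}
Let $R\to M$ be adapted to a simple sequence $Y\to M$. Then there are a simple sequence $Y'\to R$ and an iterated blow-up $Y'\to Y$ over $M$. The centers of the latter satisfy {\rm(ii)}.
\end{proposition}

\begin{proof}
We also show that $Y'\to R$ is simple for the preimage of $\partial+\Gamma$. By induction we may then assume that $R=\Bl_SM$ with $S$ connected. Near $S$ we have $S=D\cap D'$, where $D$ is a component of $\partial$, and $D'$ is either another component of $\partial$ or, locally, a component of $\Gamma$.

Write $Y=Y_m\to\dots\to Y_0=M$, with connected centers of codimension at least two. The pull-backs of $D$ and $D'$ to $Y_l$ are reduced and have no common component. We order their components as $D_1,\dots,D_p$ and $D'_1,\dots,D'_q$ by the following rule. When a center lies in a listed component, replace that component by the exceptional divisor followed by the strict transform. Put
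\[
A_a=D_1+\dots+D_a,\qquad A'_b=D'_1+\dots+D'_b,\qquad J_{ab}=\cO(-A_a)+\cO(-A'_b).
\]
We extend $J_{ab}$ by the unit ideal away from $S$. It is globally defined even if $D'$ is only local, since then $q=1$ and $J_{a1}=\cO(-A_a)+I_S\cO$. Let $Y'_l$ be the blow-up of $\prod J_{ab}$ on $Y_l$. Thus $Y'_0=R$.

\emph{The morphism $Y'_l\to Y_l$.} We claim that it is obtained by blowing up the intersections of the strict transforms of $D_a$ and $D'_b$, in lexicographic order. Let $x_a,y_b$ be local equations of these divisors, and blow up $J_{11}=(x_1,y_1)$. In the chart $y_1=x_1y'_1$ the strict transform of $D_1$ is empty, and
\[
J_{1b}=(x_1),\qquad J_{ab}=x_1\cdot(x_2\cdots x_a,\ y'_1y_2\cdots y_b)\quad(a\ge2).
\]
This is the same situation with a shorter first list. The other chart is symmetric, so the claim follows by induction on $p+q$. In particular (ii) holds. If $E_{ab}$ denote the exceptional divisors, then $D_a$ and $D'_b$ pull back to
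\begin{equation}\label{pull}
E_{a1}+\dots+E_{aq}+\widetilde D_a,\qquad E_{1b}+\dots+E_{pb}+\widetilde D'_b .
\end{equation}

\emph{The morphism $Y'_{l+1}\to Y'_l$.} Let $Z\subset Y_l$ be the next center, with local ideal $I_Z=(t_1,z)$ as in Definition \ref{simple} for $\partial+\Gamma$. The blow-ups just described involve only the boundary coordinates. So on $Y'_l$ the functions $z$ and the equations of the components over $\partial+\Gamma$ are still part of a coordinate system. If $\{t_1=0\}$ is in neither list, then $Y'_{l+1}$ is the blow-up of the preimage of $Z$, which is simple.

Otherwise we may assume by symmetry that $Z\subset D_a$. The partial sums on $Y_{l+1}$ are the pull-backs of the old ones, together with $A_{a-1}$ plus the new exceptional divisor. Hence $Y'_{l+1}$ is obtained from $Y'_l$ by blowing up $I_Z$ and the ideals
\[
K_b=\cO(-A_{a-1})I_Z+\cO(-A'_b),\qquad 1\le b\le q.
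\]
Write $t_1=w_1\cdots w_{q+1}$ according to \eqref{pull}. We claim that $K_b$ is an invertible ideal times $(z,w_1\cdots w_b)$. As all $J_{ab}$ are invertible on $Y'_l$, the divisor $A'_b$ is locally comparable with both $A_{a-1}$ and $A_a$. Where $A'_b\le A_{a-1}$, the ideal $K_b$ is invertible, and $w_1,\dots,w_b$ are units by \eqref{pull}. Where $A'_b\ge A_{a-1}$, we have $K_b=\cO(-A_{a-1})\cdot(z,g)$, with $g$ an equation of
\[
\min(D_a,\,A'_b-A_{a-1})=E_{a1}+\dots+E_{ab}.
\]
This proves the claim. Since $I_Z=(z,w_1\cdots w_{q+1})$, Lemma \ref{chain} shows that $Y'_{l+1}\to Y'_l$ is a simple sequence. Its centers are global, because $(z,w_1\cdots w_b)=I_Z+\cO(-E_{a1}-\dots-E_{ab})$. Take $Y'=Y'_m$.
\end{proof}

\subsection{Vector fields}
A vector field lifts to the blow-up of a smooth center of codimension at least two if and only if it is tangent to the center. If it lifts to an iterated blow-up, then it lifts to every intermediate stage, by Hartogs' theorem.

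\begin{lemma}\label{product}
Let $Y\to M$ be an iterated blow-up with centers of codimension at least two, and let $\cF\subset T_M$ be a subsheaf whose local sections lift to $Y$. Let $\pi:R\to M$ be a morphism from a smooth variety such that $d\pi(T_pR)$ and the values of $\cF$ span $T_{\pi(p)}M$ for all $p$. Then $Y\times_MR\to R$ is an iterated blow-up, whose centers are the preimages of those of $Y\to M$.
\end{lemma}

\begin{proof}
Let $M'=\Bl_CM$ be the first step. Since $\cF$ is tangent to $C$, the map $\pi$ is transversal to $C$. So $\pi^{-1}(C)$ is smooth, and its blow-up is $R'=M'\times_MR$. Let $(m',p)\in R'$ and $v\in T_{m'}M'$. Write the image of $v$ as $d\pi(w)+\xi(\pi(p))$, where $\xi\in\cF$ has lift $\xi'$. Then $(v-\xi'(m'),w)$ is tangent to $R'$. Thus $R'\to M'$ satisfies the same hypothesis, and we continue.
\end{proof}

We use canonical principalization in the following form.

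\begin{theorem}[\cite{BM}, \cite{W09}]\label{princ}
Let $I$ be a nonzero coherent ideal on a connected complex manifold. Over any relatively compact open subset there is an iterated blow-up, with centers over the zero set of $I$, after which $I$ defines a divisor with simple normal crossing support. The construction commutes with local analytic isomorphisms preserving $I$.
\end{theorem}

Applying the last assertion to local flows, we see that a vector field $\eta$ with $\eta(I)\subset I$ lifts, and that its lift is tangent to all strata of the resulting divisor.

\section{The Bia{\l}ynicki-Birula decomposition and construction of the centers}\label{centers}

\subsection{A chain of quotients}
Let $\fg=\bigoplus\fg_d$ be the grading by $\lambda$. In case (I) only $|d|\le1$ occurs. In case (II) only $|d|\le2$ occurs, and $\fg_{\pm2}=[\fg_{\pm1},\fg_{\pm1}]$ are opposite root spaces. Let $Q$ and $Q^-$ be the parabolic subgroups with Lie algebras $\fq=\fg_{\ge0}$ and $\fg_{\le0}$. The components of $F_i$, $X_i^+$ and $X_i^-$ are orbits of $L$, $Q$ and $Q^-$ respectively.

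At a fixed point $x$ the isotropy algebra is parabolic and contains a Cartan subalgebra of $\fg_0$. It therefore contains $\fg_2$ or $\fg_{-2}$. Hence the weights on $T_xX$ are $0,\pm1$, with at most one exception, which is a weight $\pm2$ of multiplicity one. If $\pm2$ occurs, so does $\pm1$ with the same sign. In case (II) the weight $2$ does occur along $F_0$, because $\fg_2$ and $\fg_{-1}$ generate the simple factor.

We interpolate between $M_0$ and $X$ by algebraic cuts \cite{EG}, using variation of GIT as in \cite{Th}. Let $\CC^*$ act on $X\times\CC$ by $t(x,h)=(\lambda(t)x,th)$. For $0\le i\le r$ the set
\[
\Omega_i=\Big(\bigcup_{j\le i}X_j^+\times\CC\Big)\setminus\Big(\bigcup_{j\le i}X_j^-\times\{0\}\Big)
\]
is both the stable and the semistable locus of a linearization, and its quotient is projective. The stabilizers on $\Omega_i$ are trivial, except along the smooth locus $\Sigma=X^{\lambda(-1)}\times\{0\}$, where they are $\{\pm1\}$. Let $\widehat\Omega_i$ be the blow-up of $\Omega_i$ along $\Sigma\cap\Omega_i$, and put $M_i=\widehat\Omega_i/\CC^*$. This quotient is projective \cite{Kir}. It is smooth, because $-1$ now acts as a reflection. The slice $h=1$ embeds $\bigcup_{j\le i}X_j^+$ in $M_i$ as an open set, and $M_r=X$. Let $H_i\subset M_i$ be the image of the strict transform of $\{h=0\}$. It is a smooth divisor, empty for $i=r$.

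By \cite{BB}, $X_0^+\to F_0$ is locally an equivariant product whose fiber is a representation. So $M_0$ is the variety of the Introduction. In case (II), forgetting the coordinate of weight two makes $M_0$ a $\PP^1$-bundle over $\PP(N\oplus\cO)$, with the exceptional divisor as a section. In both cases $H_0$ is the preimage of $\PP(N)$. The boundary $M_0\setminus X_0^+$ is $H_0$, together with this section in case (II).

\subsection{Crossing a fixed locus}
For $1\le i\le r$ let $Z_i\subset M_{i-1}$ be the strict transform of $((X_i^-\setminus F_i)\times\{0\})/\CC^*$, and let $Z'_i\subset M_i$ be the closure of $X_i^+$.

\begin{lemma}\label{wall}
The varieties $Z_i$ and $Z'_i$ are smooth, and $M_{i-1}\dashrightarrow M_i$ is resolved by morphisms
\[
M_{i-1}\xleftarrow{\ \pi_i\ }R_i\xrightarrow{\ \pi'_i\ }M_i .
\]
Here $\pi_i$ is the blow-up of $Z_i$, followed, where the weight $2$ occurs, by the blow-up of a hyperplane subbundle of the exceptional divisor. The same holds for $\pi'_i$, with $Z'_i$ and the weight $-2$.
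\end{lemma}

\begin{proof}
We have $\Omega_{i-1}\setminus(X_i^-\times\{0\})=\Omega_i\setminus(X_i^+\times\CC)$, so the question is local near $F_i$. By Luna's slice theorem we may replace $X\times\CC$ by a representation, and we omit the coordinates of weight zero. The others are $h$, coordinates $x_j$ of weights $p_j>0$, and coordinates $y_j$ of weights $-q_j<0$. Then
\[
\Omega_{i-1}=\{y\ne0\},\qquad \Omega_i=\{(h,x)\ne0\},
\]
and $Z_i,Z'_i$ come from $\{h=x=0\}$ and $\{y=0\}$. The quotients are toric, with ray generators $e_0,e_j,f_j$ subject to
\[
e_0+\sum p_je_j=\sum q_jf_j=:\rho .
\]
If all weights are $\pm1$, the star subdivisions of the two fans at $\rho$ agree, as required.

Otherwise rename the generators so that the relation reads
\[
u_1+\dots+u_l+2u=v_1+\dots+v_m=\rho,\qquad l,m\ge1 .
\]
The maximal cones of the first fan omit one $v_j$, and are smooth. Those of the second fan omit one of $u,u_1,\dots,u_l$. The only singular one omits $u$, and the blow-up of $\Sigma$ subdivides it at half the sum of its generators, which is $\kappa=u+\sum u_j$. Subdivide the first fan at $\kappa$ and then at $\rho=\kappa+u$. Subdivide the resolved second fan at $\rho=\sum v_j$. In both cases the maximal cones are spanned by all but one of the $v_j$, together with one of the sets
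\[
\{\kappa,u_1,\dots,u_l\},\qquad \{\kappa,\rho\}\cup\{u_j\}_{j\ne j_0},\qquad \{u,\rho\}\cup\{u_j\}_{j\ne j_0}.
\]
So the results agree.

These blow-ups are global. Where the weight $2$ occurs, $\pi_i$ blows up $I=(h,x)$ and then $J=I^2+(x_a)$, where $x_a$ has weight two. These are the ideals generated by all functions of weight $\ge1$ and $\ge2$, so they do not depend on the coordinates. Likewise, where $-2$ occurs, $\pi'_i$ blows up the ideals generated by the functions of weight $\le-1$ and $\le-2$.
\end{proof}

\subsection{Smoothness of the centers}
Regard elements of $\fq$ as rational vector fields on $M_i$. Let $\varepsilon\in\fg_0$ be the generator of $\lambda$, and define
\[
\cF_i=\cO(H_i)\,\varepsilon+\sum_{d\ge0}\cO(dH_i)\,\fg_d .
\]
Away from $H_i$ this sheaf is generated by $\fq$.

\begin{lemma}\label{fields}
\begin{enumerate}
\item $\cF_i\subset T_{M_i}$, and $\cF_i$ surjects onto the normal bundle of $H_i$.
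\item $\cF_{i-1}$ surjects onto the normal bundle of $Z_i$.
\item Local sections of $\cF_i$ lift to $R_i$. There they are locally $\cO_{R_i}$-linear combinations of sections of $\cF_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A field $\xi\in\fg_d$ lowers the weights of functions by $d$. So the invariant field $h^d\xi$ on $X\times\CC$ induces $\xi$ on $M_i$, while $h\partial_h$ induces $-\varepsilon$. On $\widehat\Omega_i$ write $h=eh'$, where $e$ is a local equation of the exceptional divisor. A local equation of $H_i$ pulls back to a unit times $h'$. Hence $\cF_i$ is generated by the images of invariant fields which are unit multiples of $e^d\xi$ and $e\partial_h$. These are regular on the blow-up: a field acquires at most a simple pole, and $\fg_0$ is tangent to $\Sigma$. Also $e\partial_h(h')=1$ along $h'=0$. This proves (1).

At $x\in X_i^-$ we have $T_xX=T_xX_i^-+\fq\cdot x$. So $\fq$ and $\partial_h$ span the normal space of $X_i^-\times\{0\}$, which gives (2) away from the exceptional divisor. By the local model, where $\Sigma\cap\Omega_{i-1}$ meets $X_i^-\times\{0\}$ it is contained in it. The fields in $\fg_0\oplus\fg_2$ commute with $-1$ and are tangent to $\Sigma$. At such points the normal space is therefore spanned by $\fg_1\oplus\CC\partial_h$. The strict transform has equations $g/e$ with $g\in\{h,x_j\}$. These are invariant under $-1$, and up to units they descend to equations of $Z_i$. For $\xi\in\fg_1\oplus\CC\partial_h$ we have
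\[
(e\xi)(g/e)=\xi(g)-(g/e)\,\xi(e),
\]
which equals $\xi(g)$ on the strict transform. This proves (2).

The fields in $\fq$ do not raise weights. So on the slice $h=1$ they preserve the ideals blown up by $\pi'_i$, and lift. No exceptional divisor of $\pi'_i$ lies over the complement of this slice. Thus sections of $\cF_i$ are regular on $R_i$ in codimension one, hence everywhere. For the same reason $\pi_i'^*H_i$ is the strict transform of $H_i$, so $\pi_i'^*H_i\le\pi_i^*H_{i-1}$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Put $Y_0=M_0$ and $Y_i=Y_{i-1}\times_{M_{i-1}}R_i$. We show by induction that $Y_i\to M_i$ is an iterated blow-up to which $\cF_i$ lifts, and that $Y_i\to M_0$ is simple.

Locally $\pi_i$ is a product along $Z_i$. So Lemma \ref{fields}(2) allows us to apply Lemma \ref{product}, and $Y_i\to R_i$ is an iterated blow-up. By Lemma \ref{fields}(3) a section $\eta$ of $\cF_i$ is regular on $R_i$ and has the form $\sum g_j\xi_j$ with $\xi_j\in\cF_{i-1}$. If $\xi'_j$ are the lifts to $Y_{i-1}$, then $(\sum g_j\xi'_j,\eta)$ is a lift of $\eta$ to $Y_i$.

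By Lemma \ref{fields}(1) the pull-back $\widetilde H$ of $H_{i-1}$ to $Y_{i-1}$ is a smooth divisor. Write the boundary of $Y_{i-1}$ as $\widetilde H+\Delta$. The flows of the global fields $\fq$ preserve $X_0^+$, so these fields are tangent to the components of $\Delta$. They generate $\cF_{i-1}$ off $\widetilde H$, so all lifts of sections of $\cF_{i-1}$ are tangent to these components. By Lemma \ref{fields}(2), the local equations $h,x_j$ of $Z_i$ then pull back to functions which, together with the equations of $\Delta$, are part of a coordinate system. Thus $Y_i\to Y_{i-1}$ is the blow-up of $(h,x)$, possibly followed by that of the hyperplane $x_a=0$ in the exceptional divisor. Both centers are simple. This completes the induction.

Let $Y=Y_r$. The construction is $L$-equivariant. Apart from the hyperplane subbundles, the centers over $M_0$ are the preimages of the $Z_i$, and those over $X$ are the preimages of the $Z'_i$ in the reverse order. Consider the preimage of a component of codimension at least two. It is smooth, and it is connected by Zariski's theorem, so it is irreducible. The steps after the $i$-th do not affect $X_i^+$. The steps before it do not affect the orbits from $F_0$ to $F_i$, and such orbits reach each component of $F_i$ because $QQ^-$ is dense in $G$. So the centers are the stated strict transforms.
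\end{proof}

\section{Proof of the Main Theorem}\label{main}

\subsection{Flags in general position}
The next lemma is a version of Kleiman's theorem \cite{Kl} for a bundle which may have no automorphisms except scalars. As in \cite{AFKKZ}, we use products of unipotent automorphisms of an affine open set. The point is that transversality also holds along the boundary.

\begin{lemma}\label{flag}
Let $B$ be smooth and projective, $A$ an effective divisor, and $U=B\setminus\operatorname{Supp}A$. Let $N$ be a vector bundle of rank $k$, trivial on $U$, such that $N(A)$ and $(\bigwedge^2N^*)(A)$ are globally generated. Let finitely many morphisms $K\to\PP(N)$ be given, with each $K$ smooth over $B$. Then there are an iterated blow-up $B'\to B$ with centers outside $U$, such that $(B',B'\setminus U)$ is a pair, and a complete flag of subbundles $N_1\subset\dots\subset N_k=N_{B'}$ with the following property. For all $K$, all $j$ and all strata $S$ of $B'$, the map $K\times_BS\to\PP(N_S)$ is transversal to $\PP(N_j|_S)$.
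\end{lemma}

\begin{proof}
Let $V=H^0(N(A))\oplus H^0((\bigwedge^2N^*)(A))$. We view its elements $(v,\omega)$ as rational sections of $N\oplus\bigwedge^2N^*$, regular on $U$. The endomorphism $\nu=v\otimes\omega(v,\cdot)$ has square zero and is a section of $\mathfrak{sl}(N)(3A)$. Such sections generate this bundle, since nilpotent matrices of rank one span $\mathfrak{sl}_k$. As $B$ is compact, for some $\ell$ there is a ball $\Theta\subset V^\ell$ such that $\nu_1,\dots,\nu_\ell$ generate it for all parameters near $\overline\Theta$. On $U\times\Theta$ put
\[
u=(1+\nu_\ell)\cdots(1+\nu_1).
\]

We claim that for each local section $\xi$ of $\mathfrak{sl}(N)$ on $B\times\Theta$ there is locally a holomorphic vector field $\eta$, in the direction of $\Theta$, with
\begin{equation}\label{move}
\eta(u)=\xi u .
\end{equation}
By linearity we may take $\xi=t^3\nu_j$, where $t$ is a local equation of $A$. By global generation, the derivatives $\eta(v_i)$ and $\eta(\omega_i)$ can be prescribed as arbitrary local sections of $N(A)$ and $(\bigwedge^2N^*)(A)$. We choose
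\[
\eta(v_i,\omega_i)=
\begin{cases}
(0,0)& i<j,\\
(0,t^3\omega_j)& i=j,\\
(\xi v_i,\ \xi\cdot\omega_i)& i>j.
\end{cases}
\]
Then $\eta(1+\nu_j)=\xi(1+\nu_j)$, and $\eta(1+\nu_i)=[\xi,1+\nu_i]$ for $i>j$. The Leibniz rule gives \eqref{move}.

Choose a frame $e_1,\dots,e_k$ of $N|_U$ and put $s=u\cdot\bigotimes_j(e_1\wedge\dots\wedge e_j)$. For large $c$ this is a section of $(\bigotimes_j\bigwedge^jN)(cA)$ on $B\times\Theta$, and its zero ideal $I$ has zero set $(B\setminus U)\times\Theta$. By \eqref{move} we have $\eta(s)=\xi s$, so $\eta(I)\subset I$. Let $\mathcal B\to B\times\Theta$ be the principalization of $I$ given by Theorem \ref{princ}. The flag defined by $s$ extends to a flag of subbundles $N_j$ on $\mathcal B$. The fields $\eta$ lift, and are tangent to each stratum $\mathcal S$.

The space $K\times_B\mathcal S$ is smooth. The preimage of $\PP(N_j)$ in it is the zero locus of the natural section of $\operatorname{Hom}(\cO(-1),N/N_j)$. The field $(0,\eta)$ is tangent to this fiber product. It fixes the point of $\PP(N)$ and moves $N_j$ by $\xi$, which is arbitrary in $\mathfrak{sl}(N)$. Hence the section is transversal to zero.

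By Sard's theorem, choose $\theta\in\Theta$ which is a regular value for the projections of all these zero loci, all strata, and all centers of $\mathcal B\to B\times\Theta$. The fiber $B'=\mathcal B_\theta$ with its flag has the required properties. It is algebraic by GAGA.
\end{proof}

\subsection{Straightening a bundle}
A \emph{marked bundle} over a pair $(R,\partial)$ is a $\PP^1$-bundle $p:\sP\to R$ with a section $\mathsf S$. Its boundary is $p^{-1}\partial+\mathsf S$. It is determined by the sheaf $\cA=p_*\cO(\mathsf S)\supset\cO$ of fiberwise affine functions on $\sP\setminus\mathsf S$.

\begin{lemma}\label{elem}
Let $\sP,\sP''$ be marked bundles, identified over $R\setminus\partial$, with $\cA''\subset\cA$. They are dominated by a variety $\widetilde\sP$ such that $\widetilde\sP\to\sP''$ is simple and $\widetilde\sP\to\sP$ is an iterated blow-up satisfying Definition \ref{adapted}{\rm(ii)} with $\Gamma=0$. Suppose further that $\cA=\cO\oplus\mathcal Lx$ and $\cA''=\cO\oplus\mathcal L''x$ for a rational function $x$ and invertible fractional ideals $\mathcal L,\mathcal L''$. Then $\widetilde\sP\to\sP''$ satisfies {\rm(ii)}, with $\Gamma$ the section $x=0$.
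\end{lemma}

\begin{proof}
Write the zero divisor of $\cA''/\cO\to\cA/\cO$ as an ordered sum of components of $\partial$, with local equations $w_1,\dots,w_l$. If $\zeta$ is a local affine fiber coordinate on $\sP$, then $\zeta''=w_1\cdots w_l\zeta$ is one on $\sP''$. Let $\widetilde\sP$ be the closure of the joint graph of the maps $w_1\cdots w_i\zeta$ to $\PP^1$, for $0\le i\le l$. It does not depend on the local choices. It is the blow-up of the ideals $(\zeta^{-1},w_1\cdots w_i)$ on $\sP$, and also of the ideals $(\zeta'',w_l\cdots w_{i+1})$ on $\sP''$. Apply Lemma \ref{chain} to both, with the boundary $p^{-1}\partial$. For the last assertion take $\zeta\in\mathcal Lx$.
\end{proof}

\begin{proposition}\label{straight}
Let $F$ be a smooth projective variety with a factorizable chart $\CC^m\cong U$, such that $F\setminus U$ is the support of an effective ample divisor. Let $N$ be a vector bundle of rank $k\ge1$ on $F$, trivial on $U$. Let $(M,\partial)$ be the pair $(\PP(N\oplus\cO),\PP(N))$ or a marked bundle over it. Let $Y\to M$ be a simple sequence with centers over $\PP(N)$, such that every intersection of a center with a stratum is smooth over $F$. Then the open subset $W=(M\setminus\partial)|_U$ of $Y$ has a factorizable chart.
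\end{proposition}

\begin{proof}
\emph{Step 1: the base.} Let $B$ be the common iterated blow-up of $F$ and $\PP^m$. Apply Lemma \ref{flag}, taking for $A$ the pull-back of a large multiple of the ample divisor. For the $K$ take the intersections of centers with strata, pulled back to $B$. Rename $B'$ as $B$. Since $Y\to F$ is smooth, $Y_B\to Y$ is an iterated blow-up with centers outside $W$. Add the preimage of $B\setminus U$ to the boundary of $M_B$. By the smoothness assumption, $Y_B\to M_B$ is simple.

\emph{Step 2: a tower.} Blow up $\PP(N_{k-1})\subset\PP(N\oplus\cO)_B$. The result is a projective bundle $\PP(E)$ over the marked bundle $T_1=\PP(N/N_{k-1}\oplus\cO)$. Here $E$ contains $N_{k-1}$ with corank one, and the exceptional divisor is $\PP(N_{k-1})\subset\PP(E)$. Next blow up $\PP(N_{k-2})\subset\PP(E)$, and continue. Pulling these blow-ups back to $M_B$, we get an iterated blow-up $T_s\to M_B$ and a tower of marked bundles
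\[
T_s\to\dots\to T_1\to T_0=B,\qquad s\in\{k,k+1\}.
\]

We check that $T_s\to M_B$ is adapted to $Y_B\to M_B$. Away from $\PP(N_{k-1})$ take $\Gamma=0$. Consider a point over $\PP(N_j)\setminus\PP(N_{j-1})$ with $j<k$. Choose local linear coordinates $x_1,\dots,x_k$ on $N$ with $N_i=\{x_{i+1}=\dots=x_k=0\}$. Normalize $x_j=1$ and put $\Gamma=\{x_{j+1}\cdots x_k=0\}$. By Lemma \ref{flag}, $x_{j+1},\dots,x_k$ have independent differentials on every $K\times_BS$ at the points over the given one. This gives (i) over a neighborhood. There the first center is the preimage of $\PP(N)\cap\{x_k=0\}$. The later ones are the intersections of the latest exceptional divisor with $\{x_{k-1}=0\},\dots,\{x_{j+1}=0\}$ in turn. This gives (ii).

\emph{Step 3: climbing the tower.} For $0\le j\le s$ we construct:
\begin{itemize}
\item[(a)] a pair $R_j$ which is an iterated blow-up of $T_j$ with centers over the boundary;
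\item[(b)] an iterated blow-up $R_j\to\PP^{m+j}$ with centers at infinity, which identifies the complement of the boundary with $\CC^{m+j}$;
\item[(c)] a simple sequence $Y_j\to R_j\times_{T_j}T_s$, such that $Y_j$ is an iterated blow-up of $Y$ with centers outside $W$.
\end{itemize}
For $j=0$ take $R_0=B$, and apply Proposition \ref{commute} to Step 2. For $j=s$ these data prove the proposition.

Suppose they are given for some $j<s$. Let $H$ be the pull-back to $R_j$ of the hyperplane at infinity. The marked bundle $\sP=R_j\times_{T_j}T_{j+1}$ is trivial over $\CC^{m+j}$; choose an affine fiber coordinate $x$ there. For large $d\ge1$ the sheaf
\[
\cA''=\cO\oplus\cO(-dH)x
\]
is contained in the sheaf $\cA$ of $\sP$. Lemma \ref{elem} gives a variety $\sP_1$ over $\sP$ and $\sP''$. By Proposition \ref{commute} with $\Gamma=0$, there is a simple sequence $Y^\circ\to\sP_1\times_{T_{j+1}}T_s$, where $Y^\circ$ is an iterated blow-up of $Y_j$.

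Let $f$ be a general polynomial of degree at most $d$ on $\CC^{m+j}$, and put $x'=x+f$. The section $\Gamma=\{x'=0\}$ of $\sP''$ is a general member of a linear system without base points, since $x$ and the polynomials $f$ generate $\cA''(dH)$. By Bertini's theorem, both $\sP_1\to\sP''$ and $Y^\circ\to\sP_1\times_{T_{j+1}}T_s$ stay simple when the pull-back of $\Gamma$ is added to the boundary.

Let $\sP'$ be the marked bundle with
\[
\cA'=\cO\oplus\cO(-H)x'\ \supset\ \cO\oplus\cO(-dH)x'=\cA''.
\]
It is the pull-back to $R_j$ of the projection $\Bl_{\rm pt}\PP^{m+j+1}\to\PP^{m+j}$ from a point at infinity. So $\sP'$ is an iterated blow-up of $\PP^{m+j+1}$ with centers at infinity. Lemma \ref{elem} gives an iterated blow-up $\sP_2\to\sP'$ such that $\sP_2\to\sP''$ is adapted to $\sP_1\to\sP''$. Proposition \ref{commute} then yields a common iterated blow-up $R_{j+1}$:
\[
\begin{tikzcd}[column sep=small,row sep=small]
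&&R_{j+1}\arrow{dl}\arrow{dr}&&&\\
&\sP_1\arrow{dl}\arrow{dr}&&\sP_2\arrow{dl}\arrow{dr}&&\\
\sP&&\sP''&&\sP'\arrow{r}&\PP^{m+j+1}.
\end{tikzcd}
\]
All centers lie over the boundary, so (a) and (b) hold. The centers of $R_{j+1}\to\sP_1$ satisfy (ii) for $\Gamma$. Hence the pull-back of this morphism along $T_s\to T_{j+1}$ is adapted to $Y^\circ$. A last application of Proposition \ref{commute} gives $Y_{j+1}$ as in (c).
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of the first part of the Main Theorem]
We use induction on $\dim X$, the case of a point being trivial. Choose $\lambda$ and let $Y$ be as in Theorem \ref{step}. We may assume that $W$ is the open orbit of a Borel subgroup of $Q$. The fibers of $X_0^+\to F_0$ are orbits of the unipotent radical of $Q$, so $W$ is the preimage of a big cell $U$ of $F_0$. By induction $U$ has a factorizable chart. Its complement supports an effective ample divisor, the sum of the Schubert divisors. The homogeneous bundle $N$ is trivial on $U$.

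The centers of $Y\to M_0$ lie over $H_0$. Their intersections with strata are smooth and $L$-stable, and $L$ is transitive on $F_0$, so they are smooth over $F_0$. By Proposition \ref{straight}, $W\subset Y$ has a factorizable chart. Since $Y\to X$ is an iterated blow-up with centers outside $W$, the same chart is factorizable for $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Take iterated blow-ups $\widetilde X_1\to\PP^n$ and $\widetilde X_2\to\PP^n$ as in the Main Theorem, and translate the second by a general projective transformation. By Kleiman's theorem \cite{Kl}, every stage and center of one is transversal over $\PP^n$ to every stage and center of the other. Blowing up commutes with transversal base change. So $\widetilde X_1\times_{\PP^n}\widetilde X_2$ is an iterated blow-up of both factors.
\end{proof}

\section{Explicit charts}\label{charts}

It remains to prove the last sentence of the Main Theorem. The Hermitian symmetric case is Example \ref{ex}.

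\subsection{Adjoint varieties}
We recall a standard fact about smooth subvarieties $Z,S$ of a smooth variety $M$.
\begin{itemize}
\item[$(*)$] If $Z\subset S$, or if $Z$ is transversal to $S$, then the blow-up of $\Bl_ZM$ along the strict transform of $S$ is also the blow-up of $\Bl_SM$ along the preimage of $Z$. This preimage is smooth.
\end{itemize}

\begin{lemma}\label{twocenters}
For any smooth $Z,S\subset M$, the varieties $\Bl_ZM$ and $\Bl_SM$ have a common iterated blow-up with centers over $Z\cup S$.
\end{lemma}

\begin{proof}
First blow up the components of $Z$ contained in $S$. Then apply resolution of marked ideals \cite{W05} to $(I_S|_Z,1)$. It gives a sequence of blow-ups of $Z$, with smooth centers in the zero set of the current ideal, which ends with the unit ideal; at each step the ideal is pulled back and divided once by the exceptional divisor. Blow up the same centers in $M$. At each step the current ideal defines the intersection of the strict transforms of $Z$ and $S$. So each center lies in both, and $(*)$ applies to both. At the end the two strict transforms are disjoint, and we blow up their union.
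\end{proof}

\begin{proposition}
The exponential chart of an adjoint variety $X\subset\PP(\fg)$ is factorizable.
\end{proposition}

\begin{proof}
In type $C$, including $A_1$, the variety is a projective space and the chart is linear. Otherwise take $\lambda$ as in (II). Let $\theta$ be the highest root, and choose $e\in\fg_2$ and $f\in\fg_{-2}$ with $[e,f]=\varepsilon$. Number the fixed loci as $F_i=X\cap\PP(\fg_{i-2})$ for $0\le i\le4$, ignoring $F_2$ if it is empty. The chart sends $(x,z)\in\fg_1\oplus\CC$ to the class of
\begin{equation}\label{adj}
f+[x,f]+\big(\tfrac12(\ad x)^2f+z\varepsilon\big)+\big(\tfrac16(\ad x)^3f-zx\big)+\big(\tfrac1{24}(\ad x)^4f-z^2e\big).
\end{equation}
Let $S=\{h=z=0\}\subset M_0$. Over $\PP(\fg_1\oplus\CC)$, the varieties $\Bl_{\rm pt}\PP^n$ and $M_0$ are the marked bundles with sheaves $\cO\oplus\cO(-H)z$ and $\cO\oplus\cO(-2H)z$. By the construction in Lemma \ref{elem}, $\Bl_SM_0$ is an iterated blow-up of $\PP^n$ at infinity. It suffices to find a common iterated blow-up of $\Bl_SM_0$ and $Y$, with centers over the boundary.

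Among $F_1,\dots,F_4$, the weight $2$ occurs only along $F_1$, because $e$ commutes with $\fg_{>0}$ and with the nilpotent elements of $\fg_0$. So the centers of $Y\to M_0$ are $\cC_1$, a hyperplane subbundle $\Pi$ of its exceptional divisor, and the strict transforms of $\cC_2$ and $\cC_3$.

On an orbit going to $F_1$ or $F_2$, the last two terms of \eqref{adj} vanish. Applying $\ad x$ to the first of them gives $(\ad x)^4f=0$, and then $z=0$. Hence $\cC_1,\cC_2\subset S$.

Next, $\Pi$ is transversal to the strict transform of $S$. In the notation of Lemma \ref{wall}, $\Pi$ is defined by the conormal line $J/I^2$. So we need a function in $J$ whose differential is nonzero on $S$ at a given point of $\cC_1$. By the action of $L$ we may assume that this point is $[e_\beta]$, for a long root $\beta$ in $\fg_1$. The ratio of the coefficients of $e_\beta$ and $e_{\beta-\theta}$ has weight two near $[e_{\beta-\theta}]\in F_1$, so it lies in $J$. In the $\mathfrak{sl}_3$ determined by $\beta$ and $\theta$, take $e_\beta=E_{12}$, $f=E_{31}$, and the curve $x=E_{12}+tE_{23}$, $z=0$ in $S$. Then
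\[
[x,f]=-E_{32}+tE_{21},\qquad (\ad x)^3f=-3tE_{12}+3t^2E_{23}.
\]
The ratio is $t/2$ along this curve, as required.

Let $Y_2\to M_0$ be the composition of the blow-ups of $\cC_1$, $\Pi$ and $\cC_2$, and let $\widetilde S\subset Y_2$ be the strict transform of $S$. By three applications of $(*)$, $\Bl_{\widetilde S}Y_2$ is an iterated blow-up of $\Bl_SM_0$. Since $Y\to Y_2$ is a single smooth blow-up, Lemma \ref{twocenters} finishes the proof.
\end{proof}

\subsection{Flags in a vector space}
A partial flag variety is an iterated Grassmann bundle. Its matrix chart consists of the entries below the diagonal blocks of a block lower unitriangular matrix, and each block column is the matrix chart of one of these bundles. So the following proposition completes the proof of the Main Theorem.

\begin{proposition}
Let $U\subset F$ have a factorizable chart, and let $E$ be a vector bundle of rank $d$ on $F$ with a frame over $U$. For $0<k<d$, the chart of $U$ and the matrix coordinates in this frame form a factorizable chart of $\Gr(k,E)$.
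\end{proposition}

\begin{proof}
After base change we may assume that $F$ is an iterated blow-up of $\PP^m$ at infinity, and we may blow it up further outside $U$. We use induction on $d$.

Let $d=2$, and let $\PP(E')$ be the pull-back of $\Bl_{\rm pt}\PP^{m+1}\to\PP^m$. Principalize the fractional ideal of entries of the isomorphism $E|_U\cong E'|_U$, and make the boundary simple normal crossing. After twisting $E'$ by a line bundle we get an inclusion $E\subset E'$, locally of the form $\operatorname{diag}(1,w_1\cdots w_l)$ with $w_i$ boundary equations. In suitable local fiber coordinates the birational map is multiplication by $w_1\cdots w_l$. The proof of Lemma \ref{elem} now applies, using the joint graph of the maps to the globally defined bundles $\PP(E+w_{i+1}\cdots w_lE')$.

Let $d\ge3$. By duality we may assume $k\le d-2$. After further blow-ups of $F$, the last vector of the frame spans a line subbundle $\ell\subset E$. The locus of subspaces containing $\ell$ is smooth and misses the chart. Its blow-up is $\Gr(k,E'')\to\Gr(k,E/\ell)$, where $E''\subset E$ is the preimage of the tautological bundle. The matrix coordinates of these two Grassmann bundles together are those of $\Gr(k,E)$. Both $E/\ell$ and $E''$ have rank less than $d$, so we apply the induction hypothesis twice.
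\end{proof}

\end{document}
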